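\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{A Short Walk through the Zoo of Opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koroteev and Zeitlin identified four spaces of canonical $SL(r+1)$-opers both
with solutions of Bethe equations and with energy levels of classical
many-body systems, and showed that bispectral duality permutes these spaces.
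We give one self-contained proof for all four, using linear algebra. The main
point is that the Bethe equations at a given level are linear in the next
$Q$-polynomial, and a codimension count shows that they cut out exactly the
image of a Wronskian operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spin chains and many-body systems}
Quantum and classical integrable models each lead to a natural system of
algebraic equations. For a spin chain these are the Bethe equations, which
govern its spectrum. For a many-body system one fixes the positions of the
particles and the values of the Hamiltonians, and solves for the momenta.
Quantum/classical duality says that in a number of cases the two problems are
the same, see \cite{MTV3,GK,GZZ,KPSZ}. A second phenomenon, bispectral duality
\cite{R,W,MTV1}, exchanges the positions with the eigenvalues of the Lax
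matrix. For cotangent bundles to flag varieties it is a form of 3d mirror
symmetry \cite{GK,KZ2}.

\subsection{The four types of opers and their dualities}
Building on \cite{KSZ}, Koroteev and Zeitlin \cite{KZ} explained both dualities
in terms of opers. An oper has a twist $Z=\diag(\xi_1,\dots,\xi_n)$, where
$n=r+1$, and singularities at the roots of $\Lambda(z)=\prod_{i=1}^n(z-a_i)$.
There are four types, according to how the connection acts on the $i$-th
component of a section.
\begin{center}
\medskip
\begin{tabular}{lllll}
opers & connection & spin chain & particles & $(q,\epsilon,\alpha,\beta)$\\
\hline
$q\Op$ & $\xi_if(qz)$ & XXZ & tRS & $(q,0,0,0)$\\
$\epsilon\Op$ & $\xi_if(z+\epsilon)$ & XXX & tCM & $(1,\epsilon,0,0)$\\
$t\Op$ & $\alpha zf'+\xi_if$ & tGaudin & rRS & $(1,0,\alpha,0)$\\
$r\Op$ & $\beta f'+\xi_if$ & rGaudin & rCM & $(1,0,0,\beta)$
\end{tabular}
\medskip
\end{center}
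Here RS and CM stand for Ruijsenaars-Schneider and Calogero-Moser, and t and r
for trigonometric and rational. The coupling constants are $q\neq0,1$ in the
first row and $\epsilon,\alpha,\beta\neq0$ in the other three. In \cite{KZ} the
last two are set to $1$.

The main result of \cite{KZ} has two parts. The first
\cite[Corollaries 2.13, 2.18, 3.21, 3.25]{KZ} is that in each row
\begin{equation}\label{eq:QC}
\cB_Z^\Lambda\;\cong\;\Fun(\Op_Z^\Lambda)\;\cong\;
\frac{K[p_1,\dots,p_n]}{\big(H_k-e_k(a_1,\dots,a_n)\big)_{k=1,\dots,n}}\,.
\end{equation}
Here $\cB_Z^\Lambda$ is the algebra of functions on solutions of the Bethe
equations, $H_k$ are the many-body Hamiltonians at positions $\xi_i$, and $K$
is the field of rational functions of the parameters. The second
\cite[Theorems 4.3, 4.5, 4.7]{KZ} is that for $Z'=\diag(a_1,\dots,a_n)$ and
$\Lambda'=\prod_i(z-\xi_i)$, with $\alpha=\epsilon$ in the middle,
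\begin{equation}\label{eq:BD}
q\Op_Z^\Lambda\cong q^{\pm1}\Op_{Z'}^{\Lambda'},\qquad
t\Op_Z^\Lambda\cong\epsilon\Op_{Z'}^{\Lambda'},\qquad
r\Op_Z^\Lambda\cong r\Op_{Z'}^{\Lambda'}.
\end{equation}
We prove \eqref{eq:QC} and \eqref{eq:BD} as isomorphisms of algebras of
functions in Corollaries \ref{cor:QC} and \ref{cor:BD}. The argument also
covers numerical values of the parameters, under explicit conditions.

\subsection{Earlier proofs and the present one}
The hard step in \eqref{eq:QC} is to recover a polynomial section of the oper
from a solution of the Bethe equations. The established method begins with
partial fractions, which produce the auxiliary polynomials $Q_k^-$ of the
$QQ$-system. One must then work down to the components of the section and show
that no poles appear on the way. For this method and its variants see
\cite{MV1,MV2,LT,KSZ,FKSZ,BSZ}; the paper \cite{KZ} largely quotes the outcome.
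The recent work \cite{K2} devotes a section to each of the four types. Its
elliptic extension of the reconstruction again lifts polar parts, one mixed
minor after another \cite[\S0.4]{K2}.

We replace this step by a count. The map $f\mapsto W(s_1,\dots,s_k,f)$, where
$W$ is the twisted Wronskian, raises degrees by exactly $k$. Its image
therefore has codimension $k$ in the space of all polynomials. The Bethe
equations at level $k$ are $k$ independent linear conditions on $Q_{k+1}$, and
they hold on this image. So they define it, and $Q_{k+1}$ is a Wronskian. No
rational function is introduced, and no functional equation has to be solved.
The count is valid over any ring of coefficients, so it gives an isomorphism of
algebras directly. We have not seen this argument in the literature.

The other ingredients are known ideas, which we prove in a form that covers the
four types at once and needs no scaling limits. Lemma \ref{lem:QQ} is the
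Darboux-Crum factorization \cite{C}, equivalent to the Desnanot-Jacobi identity
as used in \cite{KPSZ,KSZ}. The description of the top Wronskian as a
characteristic polynomial appears in \cite{W,MTV2,KSZ,KZ}, and our use of
interpolation is a way of writing the Vandermonde factorization of Lax matrices,
see \cite{VZ} and \cite[\S0.1]{K2}. The derivation of duality from a rank one
matrix equation goes back to \cite{KKS,R}; see also \cite{W,O,KZ2,KZ}. None of
these works is needed in order to check the isomorphisms below. In particular,
the correspondences for non-canonical opers discussed in \cite{KZ} are neither
used nor reproved.

\subsection{Structure of the Paper}
Section \ref{sec:opers} sets up the Wronskians. Section \ref{sec:QC} relates
them to the Bethe equations and to the Lax matrices, which gives
\eqref{eq:QC}. Section \ref{sec:CM} identifies opers with points of the
Calogero-Moser space, where \eqref{eq:BD} becomes matrix transposition.

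\section{$Z$-twisted Opers and the $QQ$-system}\label{sec:opers}

\subsection{Twisted Wronskians}
Fix a row of the table and a field $K\supset\mathbb{C}$ containing all the
parameters. The first two rows are the \emph{difference case} and the last two
are the \emph{differential case}. The $\xi_i$ are always distinct, and in the
difference case they are nonzero. Polynomials have coefficients in an arbitrary
commutative $K$-algebra $R$. Put
\[
\sigma(z)=qz+\epsilon,\qquad \tau(x)=qx+\alpha,\qquad h(z)=\alpha z+\beta,
\qquad f^\sigma=f\circ\sigma .
\]
All four connections are then given by
\[
\nabla_xf=xf^\sigma+hf',\qquad\nabla_i:=\nabla_{\xi_i},
\]
and the twisted Wronskian is
$W(f_1,\dots,f_k)=\det\big[\nabla_i^{j-1}f_i\big]_{i,j=1}^k$.

\begin{Lem}\label{lem:deg}
If $f_i$ is monic of degree $d_i$, then
\[
W(f_1,\dots,f_k)=\prod_{i<j}\big(\tau^{d_j}\xi_j-\tau^{d_i}\xi_i\big)\,
z^{d_1+\dots+d_k}+\text{lower terms}.
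\]
\end{Lem}
\begin{proof}
We have $\nabla_xz^d=\tau^d(x)z^d+\text{lower terms}$, so the top coefficients
of the entries form a Vandermonde matrix.
\end{proof}

\begin{Def}
The twist is \emph{nonresonant} if $\xi_i\neq\tau^m\xi_j$ for all $i\neq j$ and
$m\in\mathbb{Z}$. The parameters are \emph{generic} if
$\xi_1,\dots,\xi_n,a_1,\dots,a_n$ are algebraically independent over
$K_0=\mathbb{C}(q,\epsilon,\alpha,\beta)$.
\end{Def}

\subsection{Canonical opers}
In the gauge where the connection is $\nabla=\diag(\nabla_1,\dots,\nabla_n)$,
a $Z$-twisted Miura oper is given by a vector of polynomials
$s=(s_1,\dots,s_n)^t$. Its flag is spanned by $s,\nabla s,\nabla^2s,\dots$. Let
$\cD_k=W(s_1,\dots,s_k)$ and $\cD_0=1$. For a canonical oper, $\deg\cD_k=k$ and
$\cD_n$ is proportional to $\Lambda$. For a nonresonant twist Lemma
\ref{lem:deg} shows that the $s_i$ are then linear, and we normalize them as
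\[
s_i=z-p_i .
\]
The leading coefficient of $\cD_k$ is
$V_k=\prod_{i<j\leq k}(\tau\xi_j-\tau\xi_i)\in K^\times$, so
$Q_k=\cD_k/V_k$ is monic of degree $k$.

\begin{Def}[\cite{KZ}]
The algebra of functions on the space of canonical opers is
\[
\Fun(\Op_Z^\Lambda)=K[p_1,\dots,p_n]\big/(\text{coefficients of }Q_n-\Lambda).
\]
\end{Def}

In \cite{KZ} this is written as $\mathbb{C}(q,\xi_i,p_i,a_i)/\mathrm{Wr}$. As
explained in \cite[\S2.1]{K1}, that notation refers to generic parameters, with
the $p_i$ as unknowns. The $Q_k$ do not change when $Z$ is multiplied by a
scalar in the difference case, or shifted by a scalar in the differential case.
So it makes no difference whether $Z$ is normalized to lie in $SL(n)$,
respectively $\mathfrak{sl}(n)$.

\subsection{The $QQ$-system}
Expanding along the last row, we write
\begin{equation}\label{eq:L}
W(s_1,\dots,s_k,f)=L_k(\nabla_{k+1})f,\qquad
L_k(\nabla_x)=\sum_{j=0}^kb_j(z)\nabla_x^j .
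\end{equation}
The cofactors $b_j$ involve only $\xi_i,p_i$ with $i\leq k$, and $b_k=\cD_k$.
For $i\leq k$ we have $L_k(\nabla_i)s_i=0$, since this is a determinant with
two equal rows.

\begin{Lem}\label{lem:QQ}
Let $1\leq k<n$ and $F=W(s_1,\dots,s_k,f)$ with $f\in R[z]$. There is
$G\in R[z]$ such that
\begin{equation}\label{eq:QQ}
Q_{k-1}^\sigma F=Q_k\,\nabla_{k+1}G-G\,\nabla_kQ_k .
\end{equation}
\end{Lem}
\begin{proof}
Consider the operator
\[
E_x=\big(\cD_k\nabla_x-(\nabla_k\cD_k)\big)L_{k-1}(\nabla_x)
-\cD_{k-1}^\sigma L_k(\nabla_x).
\]
Move the coefficients to the left using
$\nabla_x\circ g=g^\sigma\nabla_x+hg'$. The terms of order $k$ cancel, so
$E_x=\sum_{j<k}g_j\nabla_x^j$ with $g_j\in R[z]$ independent of $x$. We have
$E_{\xi_i}s_i=0$ for all $i\leq k$; for $i=k$ this uses
$L_{k-1}(\nabla_k)s_k=\cD_k$. These equations form a homogeneous linear system
for the $g_j$ whose determinant $\cD_k$ is not a zero divisor. Hence $E_x=0$.
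The identity $E_{\xi_{k+1}}f=0$ is \eqref{eq:QQ} with
$G=(V_k/V_{k-1})L_{k-1}(\nabla_{k+1})f$.
\end{proof}

\section{Bethe Ansatz and Many-Body Systems}\label{sec:QC}

\subsection{The Bethe equations}
In this subsection $Q_1,\dots,Q_{n-1}$ are arbitrary monic polynomials with
$\deg Q_k=k$, and $Q_0=1$, $Q_n=\Lambda$. There is one Bethe equation for each
root $t$ of each $Q_k$, $1\leq k<n$. In the difference case (XXZ and XXX) it is
\begin{equation}\label{eq:B1}
\frac{\xi_k}{\xi_{k+1}}\,\frac{Q_k(\sigma t)}{Q_k(\sigma^{-1}t)}
=-\frac{Q_{k-1}(\sigma t)\,Q_{k+1}(t)}{Q_{k-1}(t)\,Q_{k+1}(\sigma^{-1}t)}\,,
\end{equation}
and in the differential case (Gaudin) it is
\begin{equation}\label{eq:B2}
\frac{\xi_{k+1}-\xi_k-\alpha}{h(t)}+\frac{Q_{k-1}'(t)}{Q_{k-1}(t)}
-\frac{Q_k''(t)}{Q_k'(t)}+\frac{Q_{k+1}'(t)}{Q_{k+1}(t)}=0 .
\end{equation}
Remark \ref{rem:conv} compares these with the conventions of \cite{KZ}. Let
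$\nu$ be the product, over all $k$ and $t$, of $Q_k'(t)$ and of the six
polynomial values in \eqref{eq:B1}, respectively the four denominators in
\eqref{eq:B2}. It is a polynomial in the coefficients of the $Q_k$.

\begin{Def}
Take the ring of polynomials over $K$ in the roots of $Q_1,\dots,Q_{n-1}$,
invert $\nu$, and impose the Bethe equations. The algebra $\cB_Z^\Lambda$
consists of the elements which are symmetric in the roots of each $Q_k$.
\end{Def}

With denominators cleared, the Bethe equations read $B_k(Q_{k+1})(t)=0$, where
$B_k$ is the \emph{linear} operator given in the two cases by
\begin{align*}
B_k(F)&=\xi_{k+1}Q_k^{\sigma^{-1}}Q_{k-1}^\sigma F
+\xi_kQ_k^\sigma Q_{k-1}F^{\sigma^{-1}},\\
B_k(F)&=hQ_k'\,(Q_{k-1}F)'
+\big((\xi_{k+1}-\xi_k-\alpha)Q_k'-hQ_k''\big)Q_{k-1}F .
\end{align*}
The values of a polynomial at the roots of $Q_k$ and the coefficients of its
remainder modulo $Q_k$ are related by a Vandermonde matrix, which is invertible
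once $\nu$ is. So the Bethe ideal is generated by the coefficients of the
remainders of the $B_k(Q_{k+1})$, and these are symmetric. Averaging over
permutations, we see that a homomorphism $\cB_Z^\Lambda\to R$ is the same as a
tuple of monic $Q_k\in R[z]$ of degrees $k$ such that
\begin{equation}\label{eq:Bpoints}
\nu\in R^\times,\qquad B_k(Q_{k+1})\equiv0\pmod{Q_k},\qquad k=1,\dots,n-1 .
\end{equation}

Directly from the formulas for $B_k$, for every $H\in R[z]$ we have
\begin{equation}\label{eq:U}
B_k(Q_k^\sigma H)\equiv U_kH\pmod{Q_k},
\end{equation}
where $U_k=\xi_{k+1}Q_k^{\sigma^{-1}}Q_k^\sigma Q_{k-1}^\sigma$, respectively
$U_k=h\,(Q_k')^2Q_{k-1}$. The resultant of $Q_k$ and $U_k$ divides a power of
$\nu$. Thus $U_k$ is invertible modulo $Q_k$ whenever $\nu\in R^\times$.

\subsection{From Bethe roots to opers}
The following statement is the core of the proof.

\begin{Prop}\label{prop:key}
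Let $Z$ be nonresonant and $1\leq k<n$. Let $Q_{k-1},Q_k$ be the normalized
Wronskians defined by $p_1,\dots,p_k\in R$, and suppose that $U_k$ is
invertible modulo $Q_k$. Then the sequence
\[
0\longrightarrow R[z]\xrightarrow{\ \Phi_k\ }R[z]\xrightarrow{\ B_k\ }
R[z]/(Q_k)\longrightarrow0,\qquad \Phi_k(f)=W(s_1,\dots,s_k,f),
\]
is exact. Moreover, $\Phi_k(f)/V_{k+1}$ is monic of degree $k+1$ if and only if
$f$ is monic of degree one.
\end{Prop}
\begin{proof}
Let $F=\Phi_k(f)$. In the difference case, \eqref{eq:QQ} and its shift by
$\sigma^{-1}$ give, modulo $Q_k$,
\[
Q_{k-1}^\sigma F\equiv-\xi_kQ_k^\sigma G,\qquad
Q_{k-1}F^{\sigma^{-1}}\equiv\xi_{k+1}Q_k^{\sigma^{-1}}G .
\]
In the differential case, \eqref{eq:QQ} and its derivative give
\[
Q_{k-1}F\equiv-hQ_k'G,\qquad
(Q_{k-1}F)'\equiv\big((\xi_{k+1}-\xi_k-\alpha)Q_k'-hQ_k''\big)G .
\]
Either way $B_k(F)\equiv0$, so the sequence is a complex.

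By Lemma \ref{lem:deg} and nonresonance, $\Phi_k(z^d)$ has degree $d+k$ and
leading coefficient in $K^\times$, equal to $V_{k+1}$ when $d=1$. This proves
the last assertion and the injectivity of $\Phi_k$. It also shows that the
cokernel of $\Phi_k$ is free with basis $1,z,\dots,z^{k-1}$. By \eqref{eq:U},
$B_k$ maps this cokernel onto $R[z]/(Q_k)$. A surjection between free modules
of rank $k$ is an isomorphism.
\end{proof}

\begin{Thm}\label{thm:Bethe}
If $Z$ is nonresonant, the map $p\mapsto(Q_1,\dots,Q_{n-1})$ defines an
isomorphism
\[
\cB_Z^\Lambda\cong\Fun(\Op_Z^\Lambda)[\nu^{-1}].
\]
\end{Thm}
\begin{proof}
It is enough to show that this map is a bijection on $R$-points for every $R$.
By Proposition \ref{prop:key}, the Wronskians of an oper with $\nu\in R^\times$
satisfy \eqref{eq:Bpoints}. Conversely, take a solution of \eqref{eq:Bpoints}
and define $p_1$ by $Q_1=z-p_1$. Suppose that $Q_1,\dots,Q_k$ are the
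normalized Wronskians defined by $p_1,\dots,p_k$. Since
$B_k(Q_{k+1})\equiv0$, Proposition \ref{prop:key} gives a unique
$p_{k+1}\in R$ with $V_{k+1}Q_{k+1}=W(s_1,\dots,s_k,z-p_{k+1})$. For $k=n-1$
this is the defining relation $\cD_n=V_n\Lambda$ of $\Op_Z^\Lambda$.
\end{proof}

\subsection{Nondegeneracy}
It remains to see that for generic parameters inverting $\nu$ changes nothing.
We check the stronger nondegeneracy condition which is imposed in \cite{KZ}.

\begin{Lem}\label{lem:gen}
Let the parameters be generic. At every $\overline K$-point of $\Op_Z^\Lambda$
and for $1\leq k<n$, the roots of $Q_kQ_{k+1}$ are nonzero, simple, and lie in
different orbits of $\sigma$. In particular $\nu$ vanishes at no point, so it
is a unit in $\Fun(\Op_Z^\Lambda)$.
\end{Lem}
\begin{proof}
Expand $W(z-p_1,\dots,z-p_k)$ by multilinearity and apply Lemma \ref{lem:deg}.
As a polynomial in $p$, the coefficient of $z^{k-m}$ in $Q_k$ has top
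homogeneous part $\sum_{|I|=m}c_I\prod_{i\in I}p_i$, with all $c_I\neq0$. These
$k$ forms have no common zero other than the origin, because the $m$-th form is
nonzero at any point with exactly $m$ nonzero coordinates. So the forms, and
with them the $k$ coefficients of $Q_k$, are algebraically independent over
$K_0(\xi)$.

At a point of $\Op_Z^\Lambda$ all the $e_j(a)$ lie in $K_0(\xi)[p]$, so
$p_1,\dots,p_n$ are algebraically independent over $K_0(\xi)$. Therefore the
$k$ roots of any one $Q_k$, $k\leq n$, are algebraically independent as well.

This leaves only the possibility that $Q_{k+1}(t)=0$ for some $t$ in the
$\sigma$-orbit of a root of $Q_k$. Such a $t$ is algebraic over
$K_0(\xi_1,p_1,\dots,\xi_k,p_k)$, so $\cD_{k+1}(t)$ would vanish identically in
$\xi_{k+1}$ and $p_{k+1}$. By \eqref{eq:L} its coefficient of $p_{k+1}$ is
$-\sum_jb_j(t)\xi_{k+1}^j$, so all $b_j(t)$ would be zero. Now $b_k=\cD_k$, and
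\[
b_0=(-1)^k\xi_1\cdots\xi_k\,\cD_k^\sigma,\qquad\text{respectively}\qquad
b_{k-1}=-h\cD_k'-(\xi_1+\dots+\xi_k)\cD_k ,
\]
as one sees by shifting, respectively differentiating, the determinant $\cD_k$.
In the difference case $t$ and $\sigma t$ would both be roots of $Q_k$. In the
differential case $t$ would be a root of both $Q_k$ and $hQ_k'$. Each
contradicts the algebraic independence of the roots of $Q_k$.
\end{proof}

\subsection{The tRS, tCM, rRS and rCM models}
Let $\ell_1,\dots,\ell_n$ be the polynomials of degree $n-1$ with
$\ell_j(\tau\xi_i)=\delta_{ij}$. Define the Lax matrix $T=T(p)$ and the
Hamiltonians by
\[
T_{ij}=p_i\,\ell_j(\xi_i)-(\epsilon\xi_i+\beta)\,\ell_j'(\xi_i),\qquad
\det(z-T)=\sum_{k=0}^n(-1)^kH_kz^{n-k}.
\]
Put $\pi_i=\prod_{m\neq i}(\xi_i-\xi_m)$. For $q\Op$ and $t\Op$ this formula
gives the tRS and rRS matrices
\[
T_{ij}=\frac{p_i}{\pi_j}\prod_{m\neq j}(q^{-1}\xi_i-\xi_m-\alpha),
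\]
and for $\epsilon\Op$ and $r\Op$ it gives the tCM and rCM matrices
\[
T_{ii}=p_i-\sum_{m\neq i}\frac{\epsilon\xi_i+\beta}{\xi_i-\xi_m},\qquad
T_{ij}=-\frac{\epsilon\xi_i+\beta}{\xi_i-\xi_j}\,\frac{\pi_i}{\pi_j}
\quad(i\neq j).
\]
These are the Lax matrices of \cite{KZ}, up to the off-diagonal sign in the
Calogero-Moser cases. That sign does not affect the $H_k$, since reversing it
replaces $T$ by $gT^tg^{-1}$ with $g=\diag((\epsilon\xi_i+\beta)\pi_i^2)$.

Let $w_m=\tau(Z)^m(1,\dots,1)^t$. The vectors $w_0,\dots,w_{n-1}$ are the
columns of a Vandermonde matrix with determinant $V_n$, so they form a basis.

\begin{Thm}\label{thm:Lax}
We have
\begin{equation}\label{eq:Lax}
\nabla^ms=(z-T)\,w_m,\qquad m=0,\dots,n-1,
\end{equation}
and consequently $Q_n(z)=\det(z-T)$.
\end{Thm}
\begin{proof}
We have $\nabla_x1=x$ and $\nabla_xz=\tau(x)z+(\epsilon x+\beta)$. In each row
of the table either $\epsilon x+\beta=0$ or $\tau(x)=x$. So on the span of $1$
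and $z$ the operator $\nabla_x$ is diagonal or a Jordan block, and for any
polynomial $\varphi$
\[
\varphi(\nabla_i)(z-p_i)=z\,\varphi(\tau\xi_i)-p_i\,\varphi(\xi_i)
+(\epsilon\xi_i+\beta)\,\varphi'(\xi_i).
\]
Thus $\varphi(\nabla)s=(z-T)\varphi(\tau Z)w_0$ holds for $\varphi=\ell_j$, and
by linearity for all $\varphi$ of degree less than $n$. This proves
\eqref{eq:Lax}. Taking the determinant of these $n$ columns gives
$\cD_n=V_n\det(z-T)$.
\end{proof}

\subsection{Quantum/Classical Duality}
Regard the $H_k$ as functions of positions $x_i$, in place of $\xi_i$, and of
momenta $p_i$. Consider the subvarieties
\[
\mathscr{L}_1=\{x_i=\xi_i\}_{i=1,\dots,n},\qquad
\mathscr{L}_2=\{H_k=e_k(a_1,\dots,a_n)\}_{k=1,\dots,n}
\]
of the phase space. They are Lagrangian by the classical integrability of the
four models \cite{M,RS}, a fact which plays no role in the proof.

\begin{Cor}[Quantum/Classical duality]\label{cor:QC}
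For generic parameters the isomorphisms \eqref{eq:QC} hold for all four types
of opers, and the last algebra in \eqref{eq:QC} is
$\Fun(\mathscr{L}_1\cap\mathscr{L}_2)$.
\end{Cor}
\begin{proof}
The first isomorphism is Theorem \ref{thm:Bethe} together with Lemma
\ref{lem:gen}. By Theorem \ref{thm:Lax} the coefficients of $Q_n-\Lambda$ are
$\pm(H_k-e_k(a))$, which are the equations of
$\mathscr{L}_1\cap\mathscr{L}_2$ in $\mathscr{L}_1$. In the RS models, where the
momenta are multiplicative, the $p_i$ are automatically invertible, since
$p_1\cdots p_n$ divides $\det T=a_1\cdots a_n$.
\end{proof}

\begin{Rem}\label{rem:conv}
The XXZ and XXX equations printed in \cite{KZ}, with $\Lambda_r=\Lambda$ and
all other $\Lambda_k=1$, are \eqref{eq:B1} written for the monic multiples
$Q_k^+$ of $Q_k\circ\sigma^{r-k}$, $k\leq r$. The rational Gaudin equations
there are \eqref{eq:B2} with $\beta=1$. The trigonometric ones, which contain
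$(\gamma_{k+1}-\gamma_k)/t$, are \eqref{eq:B2} with $\alpha=1$ and
$\xi_k=\gamma_k+k$. This shift of the twist is an automorphism of the field of
parameters. It is not displayed in \cite{KZ}, but the Wronskians require it.
For $n=2$ we have $\cD_2=(\xi_2-\xi_1)(z-p_1)(z-p_2)+(p_2-p_1)z$, whence
$\cD_2'(p_1)/\cD_2(p_1)=-(\xi_2-\xi_1-1)/p_1$.
\end{Rem}

\section{The Calogero-Moser Space and Bispectral Duality}\label{sec:CM}

\subsection{Opers as pairs of matrices}
Put
\[
S(X,Y)=XY-qYX-\epsilon X-\alpha Y-\beta .
\]
This expression comes from the commutation relation $S(\nabla_x,z)=0$.

\begin{Def}
Consider quadruples $(X,Y,u,v)$ over $R$, consisting of two $n\times n$
matrices, a column and a row, such that
\[
S(X,Y)=uv,\qquad\det(z-X)=\Lambda'(z),\qquad\det(z-Y)=\Lambda(z).
\]
Let $\cM(R)$ be the set of their orbits under the action
$(gXg^{-1},gYg^{-1},gu,vg^{-1})$ of $g\in GL_n(R)$.
\end{Def}

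In the four rows of the table the scalar $S(\xi_i,a_j)$ equals
$(1-q)\xi_ia_j$, $-\epsilon\xi_i$, $-\alpha a_j$ and $-\beta$. It is nonzero
exactly when the multiplicative parameters are.

\begin{Prop}\label{prop:CM}
Suppose that $\xi_j\neq\tau\xi_i$ for $i\neq j$, and that $S(\xi_i,a_j)\neq0$
for all $i,j$. Then the $R$-points of $\Op_Z^\Lambda$ are in bijection with
$\cM(R)$, naturally in $R$. The point $p$ corresponds to $X=Z$, $Y=T(p)$.
\end{Prop}
\begin{proof}
Let $v^0$ be the row with $v^0w_m=\delta_{m,n-1}$ for $0\leq m<n$. Its $j$-th
entry is the leading coefficient of $\ell_j$, which is nonzero. For a constant
matrix $Y$ and a constant vector $w$, the formulas for $\nabla_x1$ and
$\nabla_xz$ give
\begin{equation}\label{eq:comm}
\nabla\big((z-Y)w\big)=(z-Y)\,\tau(Z)w-S(Z,Y)\,w .
\end{equation}
If $Y=T(p)$, then \eqref{eq:Lax} and \eqref{eq:comm} show that $S(Z,Y)$ kills
$w_0,\dots,w_{n-2}$. This means that $S(Z,Y)=uv^0$ for a unique $u$.
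Conversely, let $S(Z,Y)=uv^0$. By \eqref{eq:Lax} for $m=0$, the only candidate
for $p$ is $Yw_0$. For this $p$, \eqref{eq:comm} gives $\nabla^ms=(z-Y)w_m$ for
all $m<n$ by induction, so $Y=T(p)$. In view of Theorem \ref{thm:Lax}, opers
are therefore the same as quadruples with $(X,v)=(Z,v^0)$.

We show that every orbit contains exactly one such quadruple. Let $O(X,v)$ be
the matrix with rows $v,vX,\dots,vX^{n-1}$. The matrix $O(Z,v^0)$ is
invertible, being a Vandermonde matrix with rescaled columns. It suffices to
prove that $O(X,v)$ is invertible too. Indeed, by the Cayley-Hamilton theorem
it then carries $(X,v)$ to the companion matrix of $\Lambda'$ and the row
$(1,0,\dots,0)$. So $g=O(Z,v^0)^{-1}O(X,v)$ is the unique element which carries
$(X,v)$ to $(Z,v^0)$.

Invertibility can be tested modulo maximal ideals, so let $R$ be a field. If
$O(X,v)$ is singular, its kernel is $X$-invariant and contains a vector
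$y\neq0$ with $Xy=\xi_iy$ and $vy=0$. Then
\[
0=S(X,Y)y=(X-\tau\xi_i)Yy-(\epsilon\xi_i+\beta)y .
\]
Since $\xi_j\neq\tau\xi_i$ for $j\neq i$, the vector $Yy$ has no component
along the other eigenvectors of $X$. Hence $Yy=a_jy$ for some $j$, and
$S(\xi_i,a_j)=0$, contrary to the hypothesis.
\end{proof}

\subsection{3d mirror symmetry}
We now compare $\cM(R)$ for the data $(Z,\Lambda)$ and $(Z',\Lambda')$.

\begin{Thm}\label{thm:BD}
Suppose that $\xi_j\notin\{\xi_i,\tau\xi_i\}$ and
$a_j\notin\{a_i,\sigma a_i\}$ for $i\neq j$, and that $S(\xi_i,a_j)\neq0$ for
all $i,j$. Then $\Fun(\Op_Z^\Lambda)$ with couplings
$(q,\epsilon,\alpha,\beta)$ is isomorphic to $\Fun(\Op_{Z'}^{\Lambda'})$ with
couplings $(q,\alpha,\epsilon,\beta)$. For $q$-opers it is also isomorphic to
$\Fun(q^{-1}\Op_{Z'}^{\Lambda'})$.
\end{Thm}
\begin{proof}
Transposing $S(X,Y)=uv$ shows that $(Y^t,X^t,v^t,u^t)$ satisfies the same
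equation with $\epsilon$ and $\alpha$ interchanged. For $q$-opers,
$(Y,X,-q^{-1}u,v)$ satisfies it with $q$ replaced by $q^{-1}$. Both operations
are invertible, respect orbits, and exchange $\Lambda$ with $\Lambda'$. They
replace $\tau$ by $\sigma$ and by $\sigma^{-1}$ respectively, so Proposition
\ref{prop:CM} applies on both sides. We obtain bijections of $R$-points which
are natural in $R$, that is, isomorphisms of $K$-algebras.
\end{proof}

Generic parameters satisfy these hypotheses, and interchanging $\epsilon$ with
$\alpha$ swaps the two middle rows of the table. This gives the remaining part
of the main result.

\begin{Cor}[Bispectral duality]\label{cor:BD}
For generic parameters, with $\alpha=\epsilon$ in the second line,
\begin{align*}
\Fun(q\Op_Z^\Lambda)&\cong\Fun(q\Op_{Z'}^{\Lambda'})
\cong\Fun(q^{-1}\Op_{Z'}^{\Lambda'}),\\
\Fun(t\Op_Z^\Lambda)&\cong\Fun(\epsilon\Op_{Z'}^{\Lambda'}),\\
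\Fun(r\Op_Z^\Lambda)&\cong\Fun(r\Op_{Z'}^{\Lambda'}).
\end{align*}
\end{Cor}

Since $\alpha z\partial_z+Z=\alpha(z\partial_z+Z/\alpha)$, the normalization
$\alpha=1$ of \cite{KZ} amounts to rescaling the twist. By Corollary
\ref{cor:QC} the same isomorphisms hold for the Bethe equations and for the
energy levels. Thus XXZ/tRS and rGaudin/rCM are self-dual, while XXX/tCM and
tGaudin/rRS are dual to each other.

\end{document}
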